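\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\BC{{\mathbb C}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\DD{{\mathcal D}}
\def\CL{{\mathcal L}}
\def\CM{{\mathcal M}}
\def\CO{{\mathcal O}}
\def\CV{{\mathcal V}}
\def\Gm{{\mathfrak m}}
\def\Gn{{\mathfrak n}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Derived equivalence for quantized flag manifolds]
{A short proof of the derived equivalence for quantized flag manifolds at roots of unity}
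\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanisaki showed that a conjectural formula for the cohomology of the ring of differential operators on a quantized flag manifold at a root of unity implies a Beilinson-Bernstein type derived equivalence at regular central characters.
We give a short proof of this theorem, in which the Calabi-Yau argument of Bezrukavnikov-Mirkovi\'c-Rumynin is replaced by a dimension count and the acyclicity lemma.
One further step shows that the equivalence holds without assuming the conjectural formula.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
Throughout, $G$ is a simple complex algebraic group, connected and simply connected, with maximal torus $H$, Weyl group $W$, weight lattice $\Lambda$, root lattice $Q$ and flag manifold $\CB$.
The integer $\ell>1$ is odd and prime to $|\Lambda/Q|$; for $G$ of exceptional type it is also prime to $3$.
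We write $U$ for the De Concini-Kac quantized enveloping algebra at a primitive $\ell$-th root of unity $\zeta$, with Cartan part the group algebra of $\Lambda$.
Its Harish-Chandra center $Z_{Har}$ is identified with a subalgebra of $\BC[H]$.

Tanisaki \cite{T1} described $D$-modules on the quantized flag manifold $\CB_\zeta$ as modules over a sheaf of $\BC[H]$-algebras $\DD=Fr_*\DD_{\CB_\zeta}$ on $\CB$.
It comes with an algebra homomorphism
\[
\tilde U:=U\otimes_{Z_{Har}}\BC[H]\to\Gamma(\CB,\DD).
\]
For $t\in H$, with residue field $\BC_t$, put $\DD_t=\DD\otimes_{\BC[H]}\BC_t$ and $U_t=U\otimes_{Z_{Har}}\BC_t$.

\subsection{}
The symbols $\Mod_{coh}$ and $\Mod_f$ stand for categories of coherent and of finitely generated left modules.
An additional subscript $t$ selects the modules annihilated by a power of the maximal ideal which $t$ defines in $\BC[H]$ or in $Z_{Har}$.
Our purpose is to prove the following; regularity is defined in \ref{subsec:U}.

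\begin{theorem}\label{thm:main}
For every regular $t\in H$ both functors
\begin{align}
\label{eq:hat}
R\Gamma_{\hat t}&:D^b(\Mod_{coh,t}(\DD))\to D^b(\Mod_{f,t}(U)),\\
\label{eq:strict}
R\Gamma_t&:D^b(\Mod_{coh}(\DD_t))\to D^b(\Mod_f(U_t))
\end{align}
are equivalences.
\end{theorem}

This is the main theorem of \cite{T2} (Theorem 2.8 in the arXiv version).\footnote{The statement there has $\DD_t$ in the source of the first functor. The definitions before it and the proof after it show that $\DD$ is meant.}
There it is obtained under two more assumptions: that $\ell$ exceeds the Coxeter number, and that the conjectural formula
\begin{equation}\label{eq:conj}
\tilde U\xrightarrow{\ \sim\ }R\Gamma(\CB,\DD)
\end{equation}
holds.
An unconditional result was later proved in \cite{T3}, using canonical bases, when $\ell$ is a prime power and $t^\ell$ has finite order prime to $\ell$.
Type $A$ is also known; see the introduction of \cite{T4}, where the general case is stated as a conjecture.
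We know of no earlier proof of the general case (compare the introduction of \cite{Vu}).

\subsection{}
The proof in \cite{T2} follows Bezrukavnikov-Mirkovi\'c-Rumynin \cite[3.3--3.5]{BMR}, whose argument is given in general form in \cite[Proposition 2.2]{BK}.
One first deduces from \eqref{eq:conj} that the localization functor is fully faithful.
The difficulty is its essential surjectivity.
For this one combines the Azumaya property of $\DD$, a symplectic form on the spectrum of its center, and Grothendieck-Serre duality to get a Calabi-Yau category.
One then shows that this category is indecomposable, and hence has no nontrivial admissible subcategory.

We replace all of this by one exact sequence (Proposition \ref{prop:diagonal}).
Near a regular parameter $\tilde U$ has a bimodule resolution of length $d=\dim G$.
Localizing it on both sides gives a complex of vector bundles which maps onto the diagonal bimodule.
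By the Bruhat decomposition the augmented complex is exact outside a subset of codimension greater than $d$.
Since its length is only $d$, it is exact everywhere.
For this count it is essential to let $t$ vary.

About $\DD$ we quote from \cite{T1} only that it is a vector bundle, of known rank, on an explicit variety.
This is proved there together with the Azumaya property, and we do not claim to simplify that paper.

The idea of comparing the length of a complex on $X\times X$ with the codimension of a fiber product comes from Bridgeland-King-Reid \cite{BKR}; see also Van den Bergh \cite{V}.
They use the intersection theorem and Serre duality.
Our fiber product is small enough for the elementary acyclicity lemma of Peskine-Szpiro \cite{PS} to suffice.
For complex Lie algebras, Ben-Zvi and Nadler \cite{BN} study the composite of global sections and localization with varying central character by a different method.

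Our exact sequence does not depend on \eqref{eq:conj}.
This allows us to remove that assumption by applying the Calabi-Yau splitting argument of \cite{BKR}, \cite{BMR} to $U$ instead of $\DD$.
That last step is not needed for the theorem as stated in \cite{T2}.

\subsection{}
Section 1 lists the results we quote and carries out the dimension count.
Section 2 proves Theorem \ref{thm:main} assuming \eqref{eq:conj}.
Section 3 removes the assumption.

\section{Quantized flag manifold}

\subsection{Quantized enveloping algebras}\label{subsec:U}
Choose opposite Borel subgroups $B^\pm=HN^\pm$, so that $\CB=B^-\backslash G$.
Put $n=\dim\CB$ and $d=\dim G=2n+\dim H$.
Consider the connected $d$-dimensional group
\[
K=\{(xh,yh^{-1})\mid x\in N^+,\ y\in N^-,\ h\in H\}
\]
and the map $\kappa:K\to G$, $\kappa(k_1,k_2)=k_1k_2^{-1}$.
It sends $(xh,yh^{-1})$ to $xh^2y^{-1}$, so it is \'etale.
Set
\[
Y=K\times_{H/W}H,
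\]
where $K\to H/W$ is $\kappa$ followed by the adjoint quotient, and $H\to H/W$ is $s\mapsto[s^{2\ell}]$.

Write $\BC[H]=\bigoplus_{\lambda\in\Lambda}\BC e(\lambda)$, and let $\rho$ be the half sum of the positive roots.
The group $W$ acts on the subalgebra $\BC[2\Lambda]$ by $w\circ e(\lambda)=\zeta^{(w\lambda-\lambda,\rho)}e(w\lambda)$.
Let $Z$ be the center of $U$, and $Z_{Fr}$ its Frobenius center.

\begin{proposition}[\cite{DK}, \cite{DKP}, \cite{DP}]\label{prop:center}
\leavevmode
\begin{itemize}
\item[\rm(i)]
We have $Z_{Fr}\cong\BC[K]$, $Z_{Har}\cong\BC[2\Lambda]^{W\circ}$ and
$Z\cong Z_{Fr}\otimes_{\BC[H/W]}Z_{Har}$, so that $Z\otimes_{Z_{Har}}\BC[H]\cong\BC[Y]$.
The $Z_{Fr}$-module $U$ is free of finite rank.
\item[\rm(ii)]
$U$ is a domain, and $U\otimes_Z\Frac(Z)$ is a central simple algebra of dimension $\ell^{2n}$ over $\Frac(Z)$.
\end{itemize}
\end{proposition}

\begin{proposition}[{\cite{BG}; \cite[1.7(4) and 2.4]{BGS}}]\label{prop:hom}
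\leavevmode
\begin{itemize}
\item[\rm(i)] The global dimension of $U$ is $d$.
\item[\rm(ii)] $\Hom_{Z_{Fr}}(U,Z_{Fr})\cong U$ as $U$-bimodules.
\end{itemize}
\end{proposition}

Part (ii) of each proposition serves only to remove the assumption \eqref{eq:conj}.

A point $t\in H$ is called \emph{regular} if its image in $\Spec\BC[2\Lambda]$ has trivial stabilizer for the action $\circ$.
The map $H\to\Spec Z_{Har}$ is an isogeny followed by the quotient by this action.
Hence it is \'etale at regular points, and this is the only way in which regularity will be used.

\subsection{Ring of differential operators}
We recall briefly how $\DD$ is defined in \cite{T1}.
For generic $q$ the homogeneous coordinate algebra $A=\bigoplus_\mu A(\mu)$ of the quantized flag manifold is the sum of the irreducible modules $A(\mu)$ with dominant highest weight $\mu$.
On an integral form of $A$ one takes the algebra of operators generated by the left multiplications, the De Concini-Kac form, and the operators $\sigma_\lambda$ $(\lambda\in\Lambda)$ acting on $A(\mu)$ by $q^{(\lambda,\mu)}$.
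One specializes this algebra at $q=\zeta$.
The part with degrees in $\ell\Lambda$ is then a graded algebra over the homogeneous coordinate algebra of $\CB$, and $\DD$ is the associated sheaf.

With $e(\lambda)\mapsto\sigma_\lambda$ we get a homomorphism $U\otimes\BC[H]\to\Gamma(\CB,\DD)$.
It factors through $\tilde U$, because for generic $q$ a central element acts on $A(\mu)$ through its Harish-Chandra image.

Put
\[
\CV=\{(B^-g,k,s)\in\CB\times K\times H\mid g\kappa(k)g^{-1}\in s^{2\ell}N^-\}.
\]
The projection $p:\CV\to\CB$ is affine, and the projection $\delta:\CV\to Y$ is projective.

\begin{theorem}[{\cite[Theorems 0.1 and 0.2]{T1}}]\label{thm:bundle}
We have $\DD=p_*\tilde\DD$ for an $\CO_\CV$-algebra $\tilde\DD$ which is locally free of rank $\ell^{2n}$ over $\CO_\CV$.
The homomorphism $\tilde U\to\Gamma(\CV,\tilde\DD)$ restricts to $\delta^*$ on $\BC[Y]$.
\end{theorem}

\subsection{The variety $\CV$}
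Let $\tilde G=\{(B^-g,x)\in\CB\times G\mid gxg^{-1}\in B^-\}$ be the Grothendieck-Springer variety.
It is smooth and irreducible of dimension $d$, it maps onto $G$, and the natural map $\tilde G\to B^-/N^-=H$ is smooth.
Moreover $\tilde G\to G\times_{H/W}H$ is an isomorphism over the regular semisimple elements.

Now $\CV$ is obtained from $\tilde G$ by the two \'etale base changes $\kappa$ and $s\mapsto s^{2\ell}$.
Therefore:
\begin{itemize}
\item[(a)] $\CV$ is smooth of pure dimension $d$, and $\CV\to H$ is smooth;
\item[(b)] every irreducible component of $\CV$ dominates $G$, and hence $K$;
\item[(c)] $\delta$ is an isomorphism over a nonempty open subset of $K$.
\end{itemize}

\begin{lemma}\label{lem:dim}
For any nonzero $f\in\BC[K]$ the closed set
\[
\Sigma(f)=\{(v,v')\in\CV\times\CV\mid\delta(v)=\delta(v'),\ f(v)=0\}
\]
has dimension less than $d$.
\end{lemma}
\begin{proof}
We divide $\Sigma(f)$ according to the relative position $w\in W$ of the two flags.
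For $w=1$ we get the zero set of $f$ in the diagonal $\CV$, which has dimension less than $d$ by (a) and (b).

Let $w\ne1$, with representative $\dot w\in G$ and length $l(w)$.
The pairs $(B^-g,B^-\dot wg)$ form a variety of dimension $n+l(w)$.
Fix $g$, and suppose that $(B^-g,k,s)$ and $(B^-\dot wg,k,s)$ both lie in $\CV$.
Then $b=g\kappa(k)g^{-1}$ lies in $B^-\cap\dot w^{-1}B^-\dot w$, so
\[
b=hu,\qquad h\in H,\quad u\in N^-\cap\dot w^{-1}N^-\dot w,
\]
and $h=s^{2\ell}=w(h)$.
Thus $b$ lies in a variety of dimension $\dim H^w+n-l(w)$, and it determines $(k,s)$ up to finitely many choices.
This piece therefore has dimension at most $2n+\dim H^w<d$.
\end{proof}

A subscript $f$ on a variety or a module will denote localization at $f$.

\begin{lemma}\label{lem:generic}
There is a nonzero $f\in\BC[K]$ such that $\delta:\CV_f\to Y_f$ and $\tilde U_f\to\Gamma(\CV_f,\tilde\DD)$ are isomorphisms.
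\end{lemma}
\begin{proof}
The first condition is met by (c), and under \eqref{eq:conj} the second is automatic.

Without \eqref{eq:conj} we argue as follows.
Both $\tilde U$ and $\Gamma(\CV,\tilde\DD)$ are finite over $\BC[K]$, so it is enough to compare them after tensoring with $\BC(K)$.
By (a) and (c), $\BC[Y]\otimes_{\BC[K]}\BC(K)$ is a finite product of fields $L$.
Each $L$ is an extension of $Z\otimes_{\BC[K]}\BC(K)=\Frac(Z)$.
Over $L$ our map is a unital homomorphism from the simple algebra $U\otimes_ZL$ of dimension $\ell^{2n}$ to a generic stalk of $\tilde\DD$, which has the same dimension.
Hence it is bijective.
\end{proof}

\section{Derived equivalence}

\subsection{Regular parameters}
From now on we fix a regular $t\in H$, an affine open neighborhood $T\subset H$ of $t$ which is \'etale over $\Spec Z_{Har}$, and an element $f$ as in Lemma \ref{lem:generic}.
Set
\[
R=U\otimes_{Z_{Har}}\BC[T],\quad
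Y_T=Y\times_HT,\quad
X=\CV\times_HT,\quad
\CA=\tilde\DD|_X.
\]
The algebra $R$ is finite over its central subalgebra $\BC[Y_T]$, the morphism $X\to Y_T$ is projective, and we have a homomorphism $R\to\Gamma(X,\CA)$.

\begin{lemma}\label{lem:bimodule}
There is a resolution $0\to P_d\to\dots\to P_0\to R\to0$ by finitely generated projective $R$-bimodules.
\end{lemma}
\begin{proof}
We use a standard device for Hopf algebras.
For a left $U$-module $M$, make $M\otimes U$ a bimodule, with the diagonal left action and the right action on the second factor.
This is an exact functor of $M$, and it takes the trivial module to the bimodule $U$.
It takes $U$ to a free bimodule, because $a\otimes b\mapsto\sum a_{(0)}\otimes a_{(1)}b$ is bijective on $U\otimes U$.
By Proposition \ref{prop:hom}(i) the bimodule $U$ thus has projective dimension at most $d$.

Since $R$ is flat over $U$ on both sides, the same bound holds for the $R$-bimodule $R\otimes_UR$.
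Since $T$ is \'etale over $\Spec Z_{Har}$, the multiplication $\BC[T]\otimes_{Z_{Har}}\BC[T]\to\BC[T]$ is the projection onto a direct factor.
Hence $R$ is a direct summand of the bimodule $R\otimes_UR$, and satisfies the bound too.
The $P_i$ can be taken finitely generated because $R\otimes R^{op}$ is noetherian.
\end{proof}

For any left $R$-module $M$, the complex $P_\bullet\otimes_RM$ is a projective resolution of $M$.
In particular $R$ has finite global dimension.

\subsection{Resolution of the diagonal}
The next lemma is a form of the acyclicity lemma of \cite{PS}.
We include its proof.

\begin{lemma}\label{lem:acyclic}
Let $S$ be a regular commutative noetherian ring, and let
\[
0\to F_d\to\dots\to F_0\to M\to0
\]
be a complex of finitely generated $S$-modules, with each $F_i$ projective and $F_0\to M$ surjective.
If it is exact at all primes of height at most $d$, then it is exact.
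\end{lemma}
\begin{proof}
If not, localize at a minimal prime of the support of the homology.
Then $\depth S>d$, and the homology is nonzero of finite length.
Put $C_d=F_d$, and $C_i=\Coker(F_{i+1}\to F_i)$ for $0\leqq i<d$.

Suppose that $\depth C_i>i$, as is the case for $i=d$.
The homology at $F_i$ is a submodule of $C_i$ of finite length, so it vanishes.
If $i>0$, the sequence $0\to C_i\to F_{i-1}\to C_{i-1}\to0$ is then exact, and gives $\depth C_{i-1}>i-1$.
By descending induction all the homology vanishes, a contradiction.
\end{proof}

\begin{proposition}\label{prop:diagonal}
Let $V,V'$ be affine open subsets of $X$, and put $F_i=\CA(V)\otimes_RP_i\otimes_R\CA(V')$.
Then the complex
\begin{equation}\label{eq:diagonal}
0\to F_d\to\dots\to F_0\to\CA(V\cap V')\to0,
\end{equation}
whose last map is induced by $P_0\to R$ and multiplication, is exact.
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:acyclic} with $S=\CO(V)\otimes\CO(V')$.
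Each $F_i$ is a direct summand of a finite sum of copies of $\CA(V)\otimes\CA(V')$.
So it is finitely generated and projective over $S$ by Theorem \ref{thm:bundle}.
Since $X$ is separated, $S\to\CO(V\cap V')$ is surjective, and hence so is the last map of \eqref{eq:diagonal}.
It remains to locate the homology.

Let $z\in\BC[Y_T]$.
The difference of left and right multiplication by $z$ is a bimodule endomorphism of $P_\bullet$ lifting $0:R\to R$, so it is null-homotopic.
Thus $z\otimes1-1\otimes z\in S$ annihilates the homology of $F_\bullet$, and therefore that of \eqref{eq:diagonal}.
So the latter is supported on the pairs $(v,v')$ with $\delta(v)=\delta(v')$.

By Lemma \ref{lem:generic}, $X_f$ is affine and $\CA(V_f)=\CO(V_f)\otimes_{\CO(X_f)}R_f$.
This is a flat right $R$-module, and
\[
\CA(V_f)\otimes_R\CA(V'_f)
=\CO(V_f)\otimes_{\CO(X_f)}\CA(V'_f)
=\CA(V_f\cap V'_f).
\]
So \eqref{eq:diagonal} is exact on $V_f\times V'_f$.

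The homology is therefore supported on $\Sigma(f)$.
By Lemma \ref{lem:dim} this set has codimension greater than $d$ in $\CV\times\CV$, which is smooth of pure dimension $2d$.
\end{proof}

\subsection{The equivalence}
Let $\Mod(\CA)$ be the category of quasi-coherent left $\CA$-modules.
We compute $R\Gamma$ by the \v Cech resolution $\CM\to\check\CC(\CM)$ attached to a finite affine open cover of $X$.
The functor
\[
R\Gamma:D^b(\Mod(\CA))\to D^b(\Mod(R))
\]
has the left adjoint $\CL=\CA\otimes^L_R(\bullet)$.
As usual, $D^b(\Mod_{coh}(\CA))$ and $D^b(\Mod_f(R))$ are identified with the full subcategories of complexes with coherent, respectively finitely generated, cohomology.
Both functors respect these subcategories; for $R\Gamma$ this is because $X\to Y_T$ is projective.

\begin{proposition}\label{prop:counit}
The counit $\CL\circ R\Gamma\to\Id$ is an isomorphism on $D^b(\Mod(\CA))$.
\end{proposition}
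\begin{proof}
By truncation and the \v Cech resolution we need only treat a sheaf $\CM$ which is the direct image, from an affine open set $V'$, of the sheaf attached to an $\CA(V')$-module $M$.
Then $R\Gamma(\CM)=M$.
Over an affine open set $V$ the counit is the map
\[
\CA(V)\otimes_RP_\bullet\otimes_RM\to\CA(V\cap V')\otimes_{\CA(V')}M.
\]
Now \eqref{eq:diagonal} is a bounded exact complex of flat right $\CA(V')$-modules.
It therefore stays exact after tensoring with $M$, which is the assertion.
\end{proof}

Consider the condition
\begin{equation}\label{eq:local}
R\xrightarrow{\ \sim\ }R\Gamma(X,\CA).
\end{equation}
It follows from \eqref{eq:conj} by the flat base change $\BC[H]\to\BC[T]$.
So the next proposition gives the theorem of \cite{T2}.

\begin{proposition}\label{prop:conditional}
If \eqref{eq:local} holds, then \eqref{eq:hat} and \eqref{eq:strict} are equivalences.
\end{proposition}
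\begin{proof}
By \eqref{eq:local} the unit $\Id\to R\Gamma\circ\CL$ is an isomorphism on $R$.
As $R$ has finite global dimension, it is an isomorphism on $D^b(\Mod_f(R))$.
Together with Proposition \ref{prop:counit} this gives a $\BC[T]$-linear equivalence
\begin{equation}\label{eq:family}
R\Gamma:D^b(\Mod_{coh}(\CA))\xrightarrow{\ \sim\ }D^b(\Mod_f(R)).
\end{equation}
It remains to specialize it.
Let $\Gm\subset\BC[T]$ and $\Gn\subset Z_{Har}$ be the maximal ideals defined by $t$.

We begin with \eqref{eq:hat}.
Call a module \emph{torsion} if a power of $\Gm$ annihilates it.
Since $p$ is affine, $\Mod_{coh,t}(\DD)$ is the category of coherent torsion $\CA$-modules.
By \'etaleness $R/\Gm^jR=U/\Gn^jU$ for all $j$, so $\Mod_{f,t}(U)$ is the category of finitely generated torsion $R$-modules.

A bounded complex has torsion cohomology if and only if a power of $\Gm$ annihilates its identity morphism in the derived category.
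Hence \eqref{eq:family} restricts to an equivalence between the subcategories of complexes with torsion cohomology.
These are the bounded derived categories of torsion modules.
Indeed, by \cite[Proposition 1.7.11]{KS} it suffices that for every torsion submodule $M'$ of a coherent, or finitely generated, module $M$ there be a map from $M$ to a torsion module which is injective on $M'$.
By the Artin-Rees lemma $M\to M/\Gm^jM$ is such a map for large $j$.
Thus \eqref{eq:hat} is an equivalence.

We turn to \eqref{eq:strict}.
Put $\CA_t=\CA/\Gm\CA$.
Then $\Mod_{coh}(\DD_t)=\Mod_{coh}(\CA_t)$ and $U_t=R/\Gm R$.
By (a) and Theorem \ref{thm:bundle}, $\CA$ is flat over $\BC[T]$.
So is $R$, since by \eqref{eq:local} the \v Cech complex of $\CA$ is a finite right resolution of $R$ by flat modules.
Consequently
\begin{equation}\label{eq:Tor}
\Tor_i^R(\CA,U_t)=\Tor_i^{\BC[T]}(\CA,\BC_t)=0\qquad(i>0).
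\end{equation}

On the bounded above derived categories consider $R\Gamma_t$ and $\CL_t=\CA_t\otimes^L_{U_t}(\bullet)$.
For a complex $P$ of free $U_t$-modules the unit is $P\to\Gamma(\check\CC(\CA_t\otimes_{U_t}P))$.
For a free resolution $P\to\Gamma(\check\CC(\CM))$ the counit is $\CA_t\otimes_{U_t}P\to\check\CC(\CM)\cong\CM$.
By \eqref{eq:Tor} the complex $\CA_t\otimes_{U_t}P=\CA\otimes_RP$ also computes $\CL(P)$.
So restriction of scalars to $R$ and $\CA$ carries $\CL_t$, $R\Gamma_t$ and their unit and counit to $\CL$, $R\Gamma$ and their unit and counit.

Restriction of scalars does not change cohomology, so it detects boundedness, coherence and isomorphisms.
Hence $\CL_t$ and $R\Gamma_t$ restrict to the categories in \eqref{eq:strict}, and by \eqref{eq:family} they are quasi-inverse there.
\end{proof}

\section{Global sections}

We now deduce \eqref{eq:local} from Proposition \ref{prop:counit}, which was proved without \eqref{eq:conj}.

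\begin{proposition}\label{prop:unit}
The morphism $R\to R\Gamma(X,\CA)$ is an isomorphism.
\end{proposition}
\begin{proof}
Put $E=R\Gamma(X,\CA)$, and complete the unit to a distinguished triangle
\[
R\to E\to C\to R[1].
\]
We represent $E$ and $C$ by bounded complexes of finitely generated projective $R$-modules.
By Lemma \ref{lem:generic} a power of $f$ annihilates the cohomology of $C$.
Since the counit is an isomorphism, $\CL$ takes the unit to an isomorphism.
Thus $\CL(C)=0$, and by adjunction $\Hom^\bullet_R(C,E)$ is acyclic.

Fix a closed point $y=(k,s)$ of $Y_T$.
Denote by a hat the tensor product over $\BC[Y_T]$ with the completed local ring $\hat\CO_{Y,y}$.
It is enough to show that $\hat C$ is acyclic for every $y$.

Let $O=\hat\CO_{K,k}$, and write $M^*=\Hom_O(M,O)$.
As $Y_T\to\Spec Z$ is \'etale, $\hat\CO_{Y,y}$ is the completion of $Z$ at a maximal ideal over $k$.
It is therefore a direct factor of $Z\otimes_{Z_{Fr}}O$, and $\hat R$ is a direct factor of the algebra $U\otimes_{Z_{Fr}}O$.
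Hence $\hat R$ is free of finite rank over $O$, and $\hat R^*\cong\hat R$ as bimodules by Proposition \ref{prop:hom}(ii).

For finitely generated projective $\hat R$-modules $P,P'$ we get $P^*=\Hom_{\hat R}(P,\hat R^*)\cong\Hom_{\hat R}(P,\hat R)$, and so, naturally in $P$ and $P'$,
\[
\Hom_{\hat R}(P,P')^*\cong(P^*\otimes_{\hat R}P')^*\cong\Hom_{\hat R}(P',P).
\]
Thus $\Hom^\bullet_{\hat R}(\hat E,\hat C)$ is the dual of $\Hom^\bullet_{\hat R}(\hat C,\hat E)$.
The latter is a bounded acyclic complex of free $O$-modules, so the former is acyclic as well.

In particular $\hat E\to\hat C$ is null-homotopic, and $H^i(\hat C)$ embeds in $H^{i+1}(\hat R)$ for every $i$.
The first module is annihilated by a power of $f$, while the second is torsion-free over the domain $O$.
Hence $H^i(\hat C)=0$.
\end{proof}

Theorem \ref{thm:main} follows from Propositions \ref{prop:conditional} and \ref{prop:unit}.

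\begin{remark}
{\rm
Proposition \ref{prop:unit} says that \eqref{eq:conj} holds over the regular locus of $H$.
Since $\CL_t(U_t)=\CA_t$, we also obtain $R\Gamma(\CB,\DD_t)\cong U_t$ for all regular $t$.
We do not prove \eqref{eq:conj} at singular parameters, where the proof of Lemma \ref{lem:bimodule} does not apply.
}
\end{remark}

\end{document}
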